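# Big Ramsey Degrees in Ultraproducts without the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartošová, Džamonja, Patel and Scow proved, under the (Generalized) Continuum Hypothesis, that small Ramsey degrees bound the internal big Ramsey degrees of ultraproducts of finite structures. They asked what can be transferred without CH. We construct in ZFC, on every infinite cardinal, a good ultrafilter for which the transfer holds for all sequences of finite structures. We compute the degrees exactly and extend the transfer to countably determined colorings. We also show that the transfer for *all* nonprincipal ultrafilters on $\omega$ is independent of ZFC $+\ \mathfrak c=\aleph_2$. In one model, the original theorem holds with $\mathfrak c$ in place of $\aleph_1$. In another, pairs have infinite internal big Ramsey degree in an ultraproduct of finite linear orders.

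## 1. Introduction

A limit of finite structures may or may not inherit their partition properties. For Fraïssé limits the degrees usually grow: pairs form a Ramsey object among finite linear orders, but Sierpiński's coloring takes two values on every copy of $\mathbb Q$. For ultraproducts, Bartošová, Džamonja, Patel and Scow [1] found that the degrees do not grow, provided that the colorings are internal and CH holds. This paper concerns the role of CH in their result.

**Notation 1.1.** We write $\binom{\mathfrak N}{\mathcal A}$ for the set of substructures of $\mathfrak N$ isomorphic to $\mathcal A$. The relation $\mathfrak M\to(\mathfrak N)^{\mathcal A}_{k,\ell}$ says that every $k$-coloring of $\binom{\mathfrak M}{\mathcal A}$ takes at most $\ell$ values on $\binom{\mathfrak N'}{\mathcal A}$ for some copy $\mathfrak N'$ of $\mathfrak N$ in $\mathfrak M$. When $\mathfrak M$ is an ultraproduct, $\to_{\rm int}$ denotes the same relation for internal colorings, that is, ultraproducts of colorings of the factors.

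**Definition 1.2.** The **small Ramsey degree** $t(\mathcal A,\mathcal K)$ is the least $\ell$ such that for all $\mathcal B\in\mathcal K$ and $k\in\omega$, some $\mathcal C\in\mathcal K$ satisfies $\mathcal C\to(\mathcal B)^{\mathcal A}_{k,\ell}$. The **internal big Ramsey degree** $T_{\rm int}(\mathcal A,\mathfrak M^*)$ is the least $\ell$ such that $\mathfrak M^*\to_{\rm int}(\mathfrak M^*)^{\mathcal A}_{k,\ell}$ for all $k\in\omega$. A degree is $\infty$ if there is no such $\ell$.

Let $\mathfrak M^*=\prod_{i\in\omega}\mathcal M_i/\mathscr D$, where $\mathscr D$ is nonprincipal and the finite structures $\mathcal M_i$ satisfy a growth condition called $\mathscr D$-trending. The main theorem of [1], Theorem 4.5, gives
$$\mathfrak M^*\to_{\rm int}(\mathfrak N)^{\mathcal A}_{k,t}$$
whenever $|N|\le\aleph_1$, $\mathrm{age}(\mathfrak N)\subseteq\mathrm{age}(\mathfrak M^*)$ and $t=t(\mathcal A,\mathrm{age}(\mathfrak N))$ is finite. Under CH one can take $\mathfrak N=\mathfrak M^*$, which gives [1, Corollary 4.6]:
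$$T_{\rm int}(\mathcal A,\mathfrak M^*)\le t(\mathcal A,\mathrm{age}(\mathfrak M^*)).\tag{1}$$
Under GCH there is a version for good ultrafilters on larger cardinals [1, Corollary 5.5]. Question 7.6 of [1] asks for transfer principles without CH, and Question 7.5 asks about other classes of colorings.

Our **main theorem** is Theorem 4.2, which is proved in ZFC. On every infinite cardinal $\kappa$ there is a countably incomplete $\kappa^+$-good ultrafilter for which (1) holds for *every* sequence of finite structures. The theorem gives the exact value of the left side. In particular, (1) is an equality for the sequences considered in [1]. The same bound holds for countably determined colorings with any number of colors, and these include the Borel colorings.

Unlike [1], this theorem uses a specially chosen ultrafilter. Two further results show that such a choice is sometimes unnecessary, but cannot be avoided in ZFC.

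* For any uncountable $\lambda=\lambda^{<\lambda}$, there is a ccc extension with $\mathfrak c=\lambda$ in which Theorem 4.5 of [1] holds for all $\mathfrak N$ of size at most $\mathfrak c$ and all countably incomplete ultrafilters (Corollary 5.4).
* It is consistent with $\mathfrak c=\aleph_2$ that, for some nonprincipal ultrafilter on $\omega$, pairs have infinite internal big Ramsey degree in every infinite ultraproduct of finite linear orders (Theorem 6.1). So ZFC proves neither (1) for all ultrafilters nor Theorem 4.5 of [1] with $\aleph_2$ in place of $\aleph_1$.

Our methods have several sources. The ultrafilter of the main theorem is built from independent functions, following Kunen [11], and we pass to a complete Boolean algebra as in [15, Ch. VI] and [13]. The forcing of Section 5 extends to arbitrary ages the idea of Laver [12] for linear orders, which Baumgartner, Frankiewicz and Zbierski [2] developed for Boolean algebras. Kennedy and Shelah [9] obtained embeddings into reduced powers in ZFC for models of size $\aleph_1$.

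The closest result to Corollary 5.4 that we know is due to Golshani and Shelah [7]. They give a model of $\neg$CH in which elementarily equivalent ultraproducts of countable structures, taken by the same ultrafilter on $\omega$, are isomorphic. For linear orders, this already makes (1) for all ultrafilters consistent with $\neg$CH. Corollary 5.4 covers all ages and arbitrary structures of size $\mathfrak c$. The background to Theorem 6.1 is described in Section 6.

Section 2 fixes conventions. Section 3 reduces the partition problem to an embedding problem. The main theorem is proved in Section 4, and the two consistency results in Sections 5 and 6. Section 7 lists some questions.

## 2. Preliminaries

Signatures are finite and relational unless we say otherwise. Calligraphic letters denote finite structures and fraktur letters denote arbitrary ones. The *age* of a structure is the class of finite structures that embed in it. Every age contains a chain $\mathcal B_0\hookrightarrow\mathcal B_1\hookrightarrow\cdots$ such that each member of the age embeds in some $\mathcal B_r$. We write $\mathrm{HF}$ for the structure of hereditarily finite sets with $\in$.

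Ultrafilters $\mathscr D$ are countably incomplete. We fix sets $Z_0\supseteq Z_1\supseteq\cdots$ in $\mathscr D$ with empty intersection, and "almost all" refers to $\mathscr D$. By Łoś's theorem, a finite structure embeds in an ultraproduct exactly when it embeds in almost all factors. For a finite substructure $\mathcal A'$ of an ultraproduct, we choose representatives of its elements and write $\mathcal A'[i]$ for the substructure they form in the $i$-th factor.

An ultrafilter $\mathscr D$ on $\kappa$ is *$\kappa^+$-good* if, for every inclusion-reversing $d:[\kappa]^{<\omega}\to\mathscr D$, there is $d':[\kappa]^{<\omega}\to\mathscr D$ with $d'(s)\subseteq d(s)$ and $d'(s\cup s')=d'(s)\cap d'(s')$. Nonprincipal ultrafilters on $\omega$ are $\aleph_1$-good.

**Fact 2.1** ([3, Theorem 6.1.8], [1, Lemma 2.14]). An ultraproduct by a countably incomplete $\kappa^+$-good ultrafilter is $\kappa^+$-saturated. Hence every structure of size at most $\kappa^+$ whose age is contained in that of the ultraproduct embeds in it.

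**Fact 2.2** (Engelking–Karłowicz [4]). For infinite $\kappa$ there are functions $h_\alpha:\kappa\to\kappa$, for $\alpha<2^\kappa$, such that for every finite partial function $\sigma$ from $2^\kappa$ to $\kappa$, the set
$$[\sigma]:=\{i\in\kappa: h_\alpha(i)=\sigma(\alpha)\text{ for all }\alpha\in\operatorname{dom}\sigma\}$$
is nonempty.

**Fact 2.3** (Sikorski; see [10, §5]). Let $\pi$ map a subset of a Boolean algebra $\mathbb A$ into a complete Boolean algebra $\mathbb B$. Suppose that whenever a finite meet of elements of $\operatorname{dom}\pi$ and their complements is $0$, the corresponding meet in $\mathbb B$ is $0$. Then $\pi$ extends to a homomorphism $\mathbb A\to\mathbb B$.

## 3. Partition properties and countably determined colorings

Fix finite structures $(\mathcal M_i)_{i\in I}$ and put $\mathfrak M^*=\prod_i\mathcal M_i/\mathscr D$.

**Definition 3.1.** A coloring $c:\binom{\mathfrak M^*}{\mathcal A}\to k$, with $k\in\omega$, is **internal** if there are $c_i:\binom{\mathcal M_i}{\mathcal A}\to k$ such that, for each copy $\mathcal A'$, we have $c(\mathcal A')=c_i(\mathcal A'[i])$ for almost all $i$. A coloring $c$ with any set of colors is **countably determined** if there are internal colorings $c^0,c^1,\dots$ such that $c(\mathcal A')$ depends only on $(c^r(\mathcal A'))_{r\in\omega}$.

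Examples are the finite colorings whose classes lie in the $\sigma$-algebra generated by the internal sets, and the $\mathscr D$-limits of colorings with values in $[0,1]$. For unstructured hyperfinite sets, Ramsey theorems for countably determined colorings were proved by Mlček and Zlatoš [14].

**Definition 3.2.** Let $\mathcal K\subseteq\mathrm{age}(\mathfrak M^*)$ be an age and $\mathcal A\in\mathcal K$. The **relative degree** $t_{\mathscr D}(\mathcal A,\mathcal K)$ is the least $\ell$, or $\infty$ if there is none, such that
$$\{i:\mathcal M_i\to(\mathcal B)^{\mathcal A}_{k,\ell}\}\in\mathscr D\qquad\text{for all }\mathcal B\in\mathcal K,\ k\in\omega.$$

**Observation 3.3.** *We have $t_{\mathscr D}(\mathcal A,\mathcal K)\le t(\mathcal A,\mathcal K)$, with equality if $\mathcal M_i\in\mathcal K$ for almost all $i$.*

*Proof.* Each $\mathcal C\in\mathcal K$ embeds in almost all $\mathcal M_i$, and the arrow relation passes to superstructures. Under the additional hypothesis, the $\mathcal M_i$ themselves serve as witnesses $\mathcal C$ in Definition 1.2. $\bigstar$

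With $\mathcal K=\mathrm{age}(\mathfrak M^*)$, the additional hypothesis holds for all sequences considered in [1], by Observations 4.2 and 5.2 there.

**Example 3.4.** The inequality can be strict. Let $\mathcal M_i$, for $i\in\omega$, be graphs with girth and chromatic number greater than $i$ (see [6]). In any $k$-coloring of the vertices, some color class contains a subgraph of minimum degree at least $i/k-1$. For large $i$, that class contains any prescribed forest as an induced subgraph. So the age is the class of finite forests, and a vertex has relative degree $1$. Its small Ramsey degree is greater than $1$, since forests are bipartite.

**Definition 3.5.** A structure $\mathfrak N$ is **$\mathscr D$-compressible** if it embeds in every $\mathscr D$-ultraproduct of finite structures whose age contains $\mathrm{age}(\mathfrak N)$.

**Proposition 3.6.** *Suppose that $\mathfrak N$ is $\mathscr D$-compressible and $\mathcal A\in\mathcal K:=\mathrm{age}(\mathfrak N)\subseteq\mathrm{age}(\mathfrak M^*)$. For $\ell\in\omega$, the following are equivalent.*

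1. *$t_{\mathscr D}(\mathcal A,\mathcal K)\le\ell$.*
2. *Every countably determined coloring of $\binom{\mathfrak M^*}{\mathcal A}$ takes at most $\ell$ values on some copy of $\mathfrak N$.*
3. *$\mathfrak M^*\to_{\rm int}(\mathfrak N)^{\mathcal A}_{k,\ell}$ for all $k\in\omega$.*

*Proof.* (1)⇒(2). Let $c$ be determined by the internal colorings $c^r$, where $c^r$ is given by $k_r$-colorings $c^r_i$. Fix a cofinal chain $(\mathcal B_r)_{r\in\omega}$ in $\mathcal K$. The sets
$$X_r=Z_r\cap\bigcap_{s\le r}\{i:\mathcal M_i\to(\mathcal B_s)^{\mathcal A}_{k_0\cdots k_s,\ell}\}$$
belong to $\mathscr D$, decrease, and have empty intersection. For $i\in X_0$, let $r(i)$ be the largest $r$ with $i\in X_r$. Choose a copy $\mathcal H_i\subseteq\mathcal M_i$ of $\mathcal B_{r(i)}$ on which the product coloring $(c^0_i,\dots,c^{r(i)}_i)$ takes at most $\ell$ values. For other $i$, put $\mathcal H_i=\mathcal M_i$.

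The substructure $\mathfrak H^*=\prod_i\mathcal H_i/\mathscr D$ of $\mathfrak M^*$ has age $\mathcal K$, so it contains a copy of $\mathfrak N$. Suppose that $\ell+1$ copies of $\mathcal A$ in $\mathfrak H^*$ had distinct $c$-colors. For some $r$, they would have distinct colors under $(c^0,\dots,c^r)$. Their projections would then contradict the choice of $\mathcal H_i$ for almost all $i\in X_r$.

(2)⇒(3) is immediate.

(3)⇒(1). If (1) fails, there are $\mathcal B\in\mathcal K$ and $k$ such that almost every $\mathcal M_i$ has a $k$-coloring $c_i$ taking more than $\ell$ values on every copy of $\mathcal B$. By Łoś's theorem, the resulting internal coloring takes more than $\ell$ values on every copy of $\mathcal B$ in $\mathfrak M^*$. Hence it does so on every copy of $\mathfrak N$. $\bigstar$

By Fact 2.1, structures of size at most $\kappa^+$ are compressible for $\kappa^+$-good ultrafilters. Proposition 3.6 therefore contains Theorems 4.5 and 5.4 of [1]. It remains to compress structures of size $2^\kappa$, where that degree of saturation no longer suffices.

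## 4. Big Ramsey degrees for internal colorings: the ZFC case

We construct the ultrafilter together with all the embeddings that will be needed. An element is assigned its image only after its type over the previously treated elements has been decided. The image is a function that is still independent of all decisions made so far.

**Proposition 4.1.** *Let $\kappa$ be infinite and $\lambda=2^\kappa$. Let $\mathscr S$ be a set of at most $\lambda$ sequences $(\mathfrak M_i)_{i\in\kappa}$, each consisting of structures of size at most $\lambda$ in one countable signature. There is a countably incomplete $\kappa^+$-good ultrafilter $\mathscr D$ on $\kappa$ with the following property.*

*Suppose that $(\mathfrak M_i)_i\in\mathscr S$, that $\mathfrak C\equiv\prod_i\mathfrak M_i/\mathscr D$ has underlying set $\omega$, and that $f:\kappa\to\omega$ satisfies $\{i:f(i)>n\}\in\mathscr D$ for all $n$. Then $\prod_i\mathfrak M_i/\mathscr D$ has an elementary embedding into $\mathfrak C^\kappa/\mathscr D$ all of whose values are below $f$ modulo $\mathscr D$.*

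*Proof.* Take $(h_\alpha)_{\alpha<\lambda}$ from Fact 2.2. Put $g_\alpha(i)=h_\alpha(i)$ if $h_\alpha(i)<\omega$, and $g_\alpha(i)=0$ otherwise. Let $\mathbb B$ be the Boolean completion of the poset of finite partial functions from $\lambda$ to $\kappa$. Facts 2.2 and 2.3, applied to the sets $\{i:h_\alpha(i)=v\}$, give a homomorphism
$$\pi:\mathcal P(\kappa)\to\mathbb B\qquad\text{with}\qquad\pi([\sigma])=\sigma.$$
The algebra $\mathbb B$ has the $\kappa^+$-chain condition, so each of its elements is a join of at most $\kappa$ conditions. Fix such a representation for each element, and call the union of the domains of these conditions its *support*.

We build an increasing sequence of families $\mathscr G_\xi\subseteq\mathcal P(\kappa)$, for $\xi<\lambda$, with $|\mathscr G_\xi|\le\kappa+|\xi|$. Each family will be *consistent*, meaning that every finite intersection of its members has nonzero image under $\pi$. At limit stages we take unions.

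A set is *accepted* if it contains a finite intersection of members of the current family. For any $E\subseteq\kappa$, either $E$ or its complement can be added while preserving consistency. We call this *deciding* $E$.

An index $\alpha$ is *fresh* if it has not been used and lies outside the supports of $\pi(E)$ for all $E$ in the current family. Fresh indices exist because $\kappa+|\xi|<\lambda$. They have the following property.

> **(F)** Let $E$ be accepted, $\alpha$ fresh, and $w\subseteq\lambda\setminus\{\alpha\}$ finite. There is $\sigma\le\pi(E)$ with $w\subseteq\operatorname{dom}\sigma$ and $\alpha\notin\operatorname{dom}\sigma$. For every $v\in\kappa$, we then have $\pi\bigl(E\cap[\sigma\cup\{(\alpha,v)\}]\bigr)\ne0$.

Indeed, some condition below $\pi(E)$ has its domain inside the union of the supports, and it can be extended to $w$. The last value of $\pi$ in (F) is the condition $\sigma\cup\{(\alpha,v)\}$.

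Start with $\mathscr G_0=\{\{i:g_0(i)>n\}:n\in\omega\}$. This family is consistent, and it ensures countable incompleteness.

A *task* is a triple $\tau=((\mathfrak M_i)_i,\mathfrak C,f)$, where $(\mathfrak M_i)_i\in\mathscr S$, $\mathfrak C$ is a structure on $\omega$ in the same signature, and $f:\kappa\to\omega$. List in order type $\lambda$:

* all inclusion-reversing maps $d:[\kappa]^{<\omega}\to\mathcal P(\kappa)$;
* all pairs $(\tau,x)$, where $\tau$ is a task and $x\in\prod_i M_i$.

This is possible since $\lambda^\kappa=\lambda$. We treat one entry at each stage.

*Treating $d$.* Decide all the sets $d(s)$. If they are all accepted, choose a fresh $\alpha$, enumerate $[\kappa]^{<\omega}$ as $(s_v)_{v\in\kappa}$, and add the sets
$$d'(s)=\{i:s\subseteq s_{h_\alpha(i)}\text{ and }i\in d(s_{h_\alpha(i)})\}.$$
They satisfy $d'(s)\subseteq d(s)$ and $d'(s\cup s')=d'(s)\cap d'(s')$. To check consistency, let $E$ be accepted and $s=s_v$. Apply (F) to $E\cap d(s)$ and observe that
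$$E\cap d(s)\cap[\sigma\cup\{(\alpha,v)\}]\subseteq E\cap d'(s).$$

*Treating $(\tau,x)$.* Let $X$ be the set of those $y$ for which $(\tau,y)$ has already been treated. Write
$$\|\varphi(\bar y)\|=\{i:\mathfrak M_i\models\varphi(\bar y(i))\}.$$
Decide all these sets for tuples $\bar y$ from $X\cup\{x\}$, including the empty tuple. Also decide all the sets $\{i:f(i)>n\}$.

Call $\tau$ *active* if all the sets $\{i:f(i)>n\}$ are accepted and $\|\theta\|$ is accepted for every sentence $\theta$ true in $\mathfrak C$. This is settled at the first stage involving $\tau$. If $\tau$ is not active, we do nothing more.

For active $\tau$, each $y\in X$ has been assigned an index $\alpha(y)$. Write $g_y$ for $g_{\alpha(y)}$, and similarly for tuples. We maintain the following invariant.

> **(I)** If $\bar y$ is a tuple from $X$, the set $\|\varphi(\bar y)\|$ is accepted, and $u:\omega^{|\bar y|}\to\omega$ is definable in $(\mathfrak C,<)$, then
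> $$E(\varphi,u,\bar y):=\{i:\mathfrak C\models\varphi(g_{\bar y}(i))\text{ and }u(g_{\bar y}(i))<f(i)\}$$
> is accepted.

For the empty tuple, (I) holds because $\tau$ is active. Later decisions do not disturb (I), since the sets $\|\varphi(\bar y)\|$ have already been decided.

Choose a fresh $\alpha$ and put $\alpha(x)=\alpha$. Add all the sets $E(\varphi,u,x\bar y)$ for which $\bar y$ is from $X$, the set $\|\varphi(x,\bar y)\|$ is accepted, and $u$ is definable in $(\mathfrak C,<)$. At most $\kappa+|\xi|$ sets are added. Any finite intersection of them contains another one, obtained by conjoining the formulas and taking the maximum of the functions. So for consistency it suffices to show that
$$\pi\bigl(E\cap E(\varphi,u,x\bar y)\bigr)\ne0$$
for each previously accepted $E$.

Let $z(\bar a)$ be the least $v\in\omega$ with $\mathfrak C\models\varphi(v,\bar a)$, or $0$ if there is none. Put $u'(\bar a)=u(z(\bar a),\bar a)$. This function is definable in $(\mathfrak C,<)$. The set $\|\exists v\,\varphi(v,\bar y)\|$ is accepted, so by (I) the set $E'=E(\exists v\,\varphi,u',\bar y)$ is accepted.

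Apply (F) to $E\cap E'$, with $w$ the set of indices assigned to $\bar y$. On $[\sigma]$, the tuple $g_{\bar y}$ has a constant value $\bar a$. By the definition of $z$ and $u'$,
$$E\cap E'\cap[\sigma\cup\{(\alpha,z(\bar a))\}]\subseteq E\cap E(\varphi,u,x\bar y).$$
The left side has nonzero image under $\pi$. Thus the enlarged family is consistent, and (I) holds for $X\cup\{x\}$.

Finally, let $\mathscr D$ be any ultrafilter extending $\bigcup_\xi\mathscr G_\xi$. It is countably incomplete and $\kappa^+$-good. A task satisfying the hypotheses of the proposition is active. For such a task, (I) shows that
$$\prod_i\mathfrak M_i/\mathscr D\models\varphi(\bar y)\quad\Longrightarrow\quad\mathfrak C^\kappa/\mathscr D\models\varphi(g_{\bar y})$$
for every formula $\varphi$, including equalities and their negations. So $x\mapsto g_x$ induces an elementary embedding. Taking $u$ to be the identity in (I) shows that its values are below $f$. $\bigstar$

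**Theorem 4.2.** *For every infinite cardinal $\kappa$, there is a countably incomplete $\kappa^+$-good ultrafilter $\mathscr D$ on $\kappa$ with the following property. Let $(\mathcal M_i)_{i\in\kappa}$ be any sequence of finite structures in a finite relational signature. Put $\mathfrak M^*=\prod_i\mathcal M_i/\mathscr D$ and $\mathcal K=\mathrm{age}(\mathfrak M^*)$. Then, for every $\mathcal A\in\mathcal K$,*
$$T_{\rm int}(\mathcal A,\mathfrak M^*)=t_{\mathscr D}(\mathcal A,\mathcal K)\le t(\mathcal A,\mathcal K).$$
*All three numbers are equal if $\mathcal M_i\in\mathcal K$ for almost all $i$. If $t_{\mathscr D}(\mathcal A,\mathcal K)$ is finite, every countably determined coloring of $\binom{\mathfrak M^*}{\mathcal A}$ takes at most that many values on some copy of $\mathfrak M^*$.*

*Moreover, $\mathscr D$ can be chosen so that any $2^\kappa$ prescribed structures of size at most $2^\kappa$ are $\mathscr D$-compressible.*

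*Proof.* Up to renaming symbols and elements, there are only $2^\kappa$ sequences of finite structures of length $\kappa$. Let $\mathscr S$ contain all of them, together with the constant sequences given by the prescribed structures. Take $\mathscr D$ from Proposition 4.1.

We claim that the ultraproduct $\mathfrak N^*$ of any sequence in $\mathscr S$ is $\mathscr D$-compressible. We may assume that $\mathfrak N^*$ is infinite. Choose $\mathfrak C\equiv\mathfrak N^*$ with underlying set $\omega$, so that $\mathfrak C$ and $\mathfrak N^*$ have the same age.

Suppose this age is contained in that of $\prod_i\mathcal H_i/\mathscr D$, with the $\mathcal H_i$ finite. Let $f(i)$ be the largest $m$ such that the substructure of $\mathfrak C$ on $\{0,\dots,m-1\}$ embeds in $\mathcal H_i$, allowing $m=0$. Let $\iota_i$ be such an embedding. For each $n$, we have $f(i)>n$ for almost all $i$. Proposition 4.1 embeds $\mathfrak N^*$ in the part of $\mathfrak C^\kappa/\mathscr D$ below $f$. The maps $\iota_i$ embed that part in $\prod_i\mathcal H_i/\mathscr D$. This proves the claim.

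A prescribed structure embeds in its ultrapower and has the same age, so it is compressible as well. The remaining assertions follow from Observation 3.3 and from Proposition 3.6 with $\mathfrak N=\mathfrak M^*$. $\bigstar$

**Remark 4.3.** Proposition 4.1 also gives, in ZFC, an ultrafilter on $\omega$ such that the ultrapowers of any two elementarily equivalent countable structures in a countable signature embed elementarily in each other. Shelah [16] showed that the corresponding statement about isomorphism is not provable in ZFC.

## 5. Big Ramsey degrees for internal colorings: arbitrary ultrafilters

To handle all ultrafilters at once, we force embeddings that work modulo finite sets.

**Theorem 5.1.** *Let $\lambda=\lambda^{<\lambda}$ be uncountable. There is a ccc extension in which $\mathfrak c=\lambda$ and the following holds. For every structure $\mathfrak N$ of size at most $\mathfrak c$, there are $\mathcal B_n\in\mathrm{age}(\mathfrak N)$ and maps $e_n:N\to B_n$, for $n\in\omega$, such that the restriction of $e_n$ to any given finite substructure of $\mathfrak N$ is an embedding for all sufficiently large $n$.*

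### 5.1. The iteration

Partition $\lambda$ into $\lambda$ unbounded sets, called *threads*. Let $T_\alpha$ be the set of predecessors of $\alpha$ in its thread, and call $\alpha$ *initial* if $T_\alpha=\emptyset$. An *$\alpha$-formula* is an $\in$-formula whose free variables are among the $v_\beta$ for $\beta\in T_\alpha\cup\{\alpha\}$.

We define a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\lambda}$, whose $\alpha$-th step adds a sequence $x_\alpha\in\mathrm{HF}^\omega$. In the extension by $\mathbb P_\alpha$, a bookkeeping device, specified later, supplies two objects:

* a set $Y_\alpha\subseteq\mathrm{HF}$ containing $\emptyset$, with $Y_\alpha=\mathrm{HF}$ unless $\alpha$ is initial;
* a complete set $\Sigma_\alpha$ of $\alpha$-formulas that contains $\Sigma_\beta$ for all $\beta\in T_\alpha$ and is finitely satisfiable in $\mathrm{HF}$ with $v_\alpha\in Y_\alpha$.

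Write $\varphi[y,n]$ if $\varphi$ holds in $\mathrm{HF}$ with $v_\alpha=y$ and $v_\beta=x_\beta(n)$ for $\beta\in T_\alpha$. A condition in $\mathbb Q_\alpha$ is a pair $(s,\varphi)$, with *stem* $s\in Y_\alpha^{<\omega}$ and $\varphi\in\Sigma_\alpha$, such that
$$\text{for every }n\ge|s|\text{ there is }y\in Y_\alpha\text{ with }\varphi[y,n].\tag{2}$$
Put $(s',\varphi')\le(s,\varphi)$ if $s'$ extends $s$, the formula $\varphi'$ logically implies $\varphi$, and $\varphi[s'(n),n]$ holds whenever $|s|\le n<|s'|$.

By (2), stems can be lengthened arbitrarily. Let $x_\alpha$ be the union of the stems in the generic filter. A condition $(s,\varphi)$ forces $\varphi[x_\alpha(n),n]$ for all $n\ge|s|$.

If $\alpha$ is initial, (2) is automatic. If $\alpha$ is not initial and $\varphi\in\Sigma_\alpha$, then $\exists v_\alpha\varphi$ is a $\gamma$-formula for some $\gamma\in T_\alpha$, and it belongs to $\Sigma_\gamma$ by completeness.

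**Lemma 5.2.** *If $\psi\in\Sigma_\alpha$, then $\psi[x_\alpha(n),n]$ holds for all sufficiently large $n$.*

*Proof.* We use induction on $\alpha$. Given $(s,\varphi)\in\mathbb Q_\alpha$, the formula $\varphi\wedge\psi$ has a witness in $Y_\alpha$ at every sufficiently large $n$. For non-initial $\alpha$, this is the induction hypothesis applied to $\exists v_\alpha(\varphi\wedge\psi)$. Lengthen $s$ far enough and then replace $\varphi$ by $\varphi\wedge\psi$. So the conditions whose formula implies $\psi$ are dense. $\bigstar$

Call $p\in\mathbb P_\alpha$ *$n$-flat* if, for each $\beta$ in its support, $p(\beta)$ is the canonical name of a pair $(s^p_\beta,\varphi^p_\beta)$ with $|s^p_\beta|=n$. Any coordinate can be added to the support of an $n$-flat condition, using a stem of $n$ empty sets and a tautology.

**Lemma 5.3.** *Let $\alpha\le\lambda$.*

1. *For every $m$, each condition in $\mathbb P_\alpha$ has an $n$-flat extension for some $n\ge m$.*
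2. *If $p\in\mathbb P_\alpha$ is $n$-flat, $\beta<\alpha$, and $p{\restriction}\beta\Vdash\psi\in\Sigma_\beta$, then $p$ has an $n$-flat extension $q$ such that $\varphi^q_\beta$ implies $\psi$.*
3. *Two $n$-flat conditions with the same stems on their common support have an $n$-flat common extension.*

*Consequently, $\mathbb P_\alpha$ is ccc.*

*Proof.* (1) We use induction on $\alpha$. Only the case $\alpha=\beta+1$ needs an argument. Extend $p{\restriction}\beta$ to decide $p(\beta)=(s,\varphi)$ and, if $\beta$ is initial, to decide a witness $y\in Y_\beta$ for $\varphi$. Extend further to an $n$-flat $r$, with $n\ge\max(m,|s|)$, whose support contains the indices below $\beta$ of the free variables of $\varphi$.

The condition $r$ decides the first $n$ values of the corresponding sequences $x_\gamma$. Using (2), or repeating $y$ if $\beta$ is initial, we can therefore extend $s$ to length $n$ by witnesses for $\varphi$ without changing $r$.

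(2) We use induction on $\beta$. We may assume that $\beta$ is in the support, with $p(\beta)=(s,\varphi)$. If $\beta$ is initial, replace $p(\beta)$ by $(s,\varphi\wedge\psi)$.

Otherwise, $\chi=\exists v_\beta(\varphi\wedge\psi)$ is a $\gamma$-formula for some $\gamma\in T_\beta$, and $p{\restriction}\beta$ forces $\chi\in\Sigma_\gamma$. Since $\Sigma_\gamma$ is given by a $\mathbb P_\gamma$-name, $p{\restriction}\gamma$ already forces this. By induction there is an $n$-flat $r\le p{\restriction}\beta$ such that $\varphi^r_\gamma$ implies $\chi$. Then $r$ forces $\chi$ to hold at every coordinate from $n$ on. Hence $r$ forces $(s,\varphi\wedge\psi)\in\mathbb Q_\beta$. Let $q$ consist of $r$, this pair, and the part of $p$ above $\beta$.

(3) We use induction on $\alpha$, and again only $\alpha=\beta+1$ matters. Let $r$ be an $n$-flat common extension of $p{\restriction}\beta$ and $q{\restriction}\beta$. If $\beta$ belongs to at most one of the supports, append that coordinate, if any. Otherwise $r$ forces $\varphi^q_\beta\in\Sigma_\beta$. Apply (2) to $r^\frown p(\beta)$ and $\psi=\varphi_\beta^q$. The resulting condition has the same stem at $\beta$, so it extends both $p$ and $q$.

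Given uncountably many conditions, extend them to flat ones. Then pass to an uncountable subfamily with a common $n$, with supports forming a $\Delta$-system, and with the same stems on the root. By (3), any two members of this subfamily are compatible. $\bigstar$

### 5.2. The embeddings

*Proof of Theorem 5.1.* The flat conditions form a dense set of size at most $\lambda$. By the ccc and $\lambda^{<\lambda}=\lambda$, there are only $\lambda$ nice names for sets of fewer than $\lambda$ formulas or for subsets of $\mathrm{HF}$. Each such set appears before stage $\lambda$. The usual bookkeeping therefore arranges the following in the final model.

(a) For every age $\mathcal K$, there is an initial $\theta$ such that $Y_\theta=(\mathcal K\cap\mathrm{HF})\cup\{\emptyset\}$ and, for each $\mathcal F\in\mathcal K\cap\mathrm{HF}$, the set $\Sigma_\theta$ contains the formula "$v_\theta$ is a structure in which $\mathcal F$ embeds". These formulas are finitely satisfiable in $Y_\theta$ by the joint embedding property.

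(b) Let $T$ be a thread and $\Sigma_T=\bigcup_{\alpha\in T}\Sigma_\alpha$. Let $\Gamma(v)$ be a set of fewer than $\lambda$ formulas in a new variable $v$ and the variables of $T$. If $\Gamma(v)\cup\Sigma_T$ is finitely satisfiable, then $\Gamma(v_\alpha)\subseteq\Sigma_\alpha$ for some $\alpha\in T$.

For (b), present each $\Gamma$ at unboundedly many stages of $T$, and include $\Gamma(v_\alpha)$ whenever its other variables are available and it is consistent with the earlier types.

Counting names gives $\mathfrak c\le\lambda$. By (b) and Lemma 5.2, there are $\lambda$ distinct sequences $x_\alpha$. So $\mathfrak c=\lambda$.

Now let $|N|\le\lambda$, and take $\theta$ from (a) for $\mathcal K=\mathrm{age}(\mathfrak N)$. Let $T$ be its thread. By compactness, some elementary extension of $\mathrm{HF}$ has an element $b$ that realizes $\Sigma_\theta$ and codes a structure containing $\mathfrak N$.

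Enumerate $N$ in order type $|N|$. Using (b), recursively choose $\alpha(a)\in T$ for $a\in N$ so that the type of $(b,(a)_{a\in N})$, written in the variables $(v_\theta,(v_{\alpha(a)})_{a\in N})$, is contained in $\Sigma_T$. At each step, the required set $\Gamma$ is the type of the next element over $b$ and the earlier elements. It is consistent with $\Sigma_T$, because the existential quantification of each finite part already belongs to $\Sigma_T$.

By Lemma 5.2, $x_\theta(n)$ is a structure for large $n$. It then belongs to $\mathcal K$, since it belongs to $Y_\theta$. Put $\mathcal B_n=x_\theta(n)$ and $e_n(a)=x_{\alpha(a)}(n)$. Change finitely many $\mathcal B_n$, and for each $a$ finitely many values $e_n(a)$, so that always $\mathcal B_n\in\mathcal K$ and $e_n(a)\in B_n$. Lemma 5.2, applied to the diagram of a finite substructure of $\mathfrak N$, gives the conclusion. $\bigstar$

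**Corollary 5.4.** *In the model of Theorem 5.1, every structure of size at most $\mathfrak c$ is $\mathscr D$-compressible for every countably incomplete ultrafilter $\mathscr D$. Thus Proposition 3.6 applies to all such structures. In particular, the conclusions of Theorem 4.2 hold for every nonprincipal ultrafilter on $\omega$.*

*Proof.* Take $\mathcal B_n$ and $e_n$ for $\mathfrak N$, and suppose $\mathrm{age}(\mathfrak N)\subseteq\mathrm{age}(\prod_i\mathcal H_i/\mathscr D)$. For almost all $i$, there is a largest $n=f(i)$ such that $i\in Z_n$ and $\mathcal B_0,\dots,\mathcal B_n$ all embed in $\mathcal H_i$. The function $f$ exceeds each fixed integer almost everywhere. Choose embeddings $\iota_i:\mathcal B_{f(i)}\to\mathcal H_i$. Then $a\mapsto(\iota_i(e_{f(i)}(a)))_i$ embeds $\mathfrak N$ in the ultraproduct.

For the last assertion, an ultraproduct of finite structures over $\omega$ has size at most $\mathfrak c$. $\bigstar$

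## 6. The case of linear orders without CH

By Ramsey's theorem, every finite linear order has small Ramsey degree $1$ among finite linear orders. In [1, §6], *external* colorings are used to obtain infinite big Ramsey degrees in the ultraproduct under CH. Without CH, internal colorings can have the same effect.

**Theorem 6.1.** *Add $\aleph_2$ Cohen reals to $L$. In the extension there is a nonprincipal ultrafilter $\mathscr D$ on $\omega$ with the following property. For every infinite $\mathscr D$-ultraproduct $\mathfrak L^*$ of finite linear orders and every $k\ge2$, there is an internal $k$-coloring of the pairs of $\mathfrak L^*$ that takes all $k$ colors on every copy of $\mathfrak L^*$.*

We follow the strategy of Shelah's *Vive la différence* papers [16, 17]. An ultrafilter is built in a Cohen extension, and a notion of bigness is used to destroy guessed maps. Those papers concern isomorphisms. Shelah [18] also used $\diamondsuit$ to construct models of arithmetic of size $\aleph_1$ with few order isomorphisms between initial segments. Here we must exclude every order embedding whose range misses a color, and that range need not lie in an internal set missing a color.

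For a model $W$ of ZFC and a nonprincipal ultrafilter $U\in W$ on $\omega$, let $R(W,U)$ be the ultrapower of $\mathrm{HF}$ formed in $W$. Its elements are called *internal*. The infinite $U$-ultraproducts of finite linear orders are its intervals $[0,n)$ with $n$ nonstandard. If $W\subseteq W'$ and $U\subseteq U'$, then $R(W,U)\prec R(W',U')$ by Łoś's theorem.

### 6.1. The coloring

Fix $k\ge2$. For a large finite $n$, put
$$b=\lfloor\log_2n\rfloor,\qquad h=\min\{j:b^j\ge n\},\qquad r=\lceil(\log_2b)^2\rceil,\qquad m=(h+1)\,b\,r^h.$$
Then $\log m/\log n\to0$ as $n\to\infty$, because $\log r/\log b\to0$.

By Erdős's probabilistic argument [5], for large $n$ there is $\chi:[b]^2\to k$ that takes all colors on every $r$-element subset of $b$. Indeed, a random coloring fails with probability at most $k\,b^r(1-1/k)^{r(r-1)/2}<1$. Take the lexicographically least such $\chi$.

Write the integers below $b^h$ with $h$ digits in base $b$, most significant first. For distinct $x,y<n$, let $c_{n,k}(\{x,y\})$ be the $\chi$-color of their two digits at the first position where they differ.

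These definitions transfer to any nonstandard $n\in R(W,U)$. Call an internal $X\subseteq[0,n)$ **big** if $|X|\ge m^j$ for every standard $j$. The set $[0,n)$ is big. An internal subset containing at least a third of a big set is big. By $\aleph_1$-saturation, every countable decreasing sequence in $W$ of big sets has a big lower bound.

**Lemma 6.2.** *Let $e:[0,n)\to[0,n)$ be strictly increasing, not necessarily internal, and suppose that $c_{n,k}$ misses a color on its range. For nonempty internal $X\subseteq[0,n)$, put*
$$J(X)=[e(\min X),e(\max X)].$$
*For every big $X$ and every internal integer-valued function $g$ on $[0,n)$, there is a big $X'\subseteq X$ with $g[X']\cap J(X')=\emptyset$.*

*Proof.* Suppose that $X$ and $g$ are a counterexample. The set $\{x\in X:g(x)\ge n\}$ is not big, since otherwise it would serve as $X'$. So we may shrink $X$ and assume $g[X]\subseteq[0,n)$. For an internal interval $I$, put $X_I=\{x\in X:g(x)\in I\}$.

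We first show:
$$\text{if }X_I\text{ is big, then }I\text{ contains at least two points of the range of }e.\tag{3}$$
Take any $x\in X_I$ with at least a third of $X_I$ on each side. The big set $X'=X_I\cap[0,x]$ satisfies $g[X']\subseteq I$, so $I$ meets $J(X')$. The right endpoint of $J(X')$ is $e(x)$, and hence $e(x)\ge\min I$. Using $X_I\cap[x,n)$ in the same way gives $e(x)\le\max I$. There are at least two choices of $x$, which proves (3).

A *cone* is the interval of integers below $b^h$ whose expansions begin with a given word of length at most $h$. The cones form an internal $b$-branching tree. Put $s=\lfloor\sqrt{|X|}\rfloor$, so that $s>m^j$ for every standard $j$. Call a cone $I$ *heavy* if $|X_I|\ge s$. Heaviness is an internal property, and $X_I$ is big for heavy $I$. The heavy cones form a subtree containing the root. By (3), no leaf is heavy.

Suppose that every heavy cone has fewer than $r$ heavy children. Then there are at most $(h+1)r^h$ heavy cones. Every point of $g[X]$ lies in a non-heavy child of a heavy cone, so
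$$|X|\le(h+1)r^h\cdot b\cdot s=ms<s^2\le|X|.$$
This is impossible. Hence some cone has at least $r$ heavy children.

For any color, two of these children have last digits of that $\chi$-color. By (3), both meet the range of $e$. So $c_{n,k}$ takes every color on the range of $e$, a contradiction. $\bigstar$

### 6.2. Keeping cuts unfilled

A **nest** in $R(W,U)$ is a decreasing sequence $p=(J_\xi)_{\xi<\omega_1}\in W$ of nonempty bounded closed intervals of integers. It is *unfilled* in an ultrapower if no integer of that ultrapower lies in every $J_\xi$. Fix representatives $(J_\xi(i))_{i\in\omega}$ in $W$.

Let $W'\supseteq W$ be a ccc extension, and let $F\supseteq U$ be a proper filter on $\omega$ in $W'$. A set is *$F$-null* if its complement belongs to $F$, and *$F$-positive* otherwise. For $y\in\omega^\omega\cap W'$, put
$$E_\xi(y)=\{i:y(i)\in J_\xi(i)\}.$$
These sets decrease modulo $U$. We say that $F$ **avoids** $p$ if there are no $y$ and $F$-positive $A$ in $W'$ such that $A\setminus E_\xi(y)$ is $F$-null for every $\xi$.

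**Lemma 6.3.** *In $W'$, the following hold.*

1. *If $F$ avoids $p$ and $A$ is $F$-positive, then the filter generated by $F$ and $A$ avoids $p$.*
2. *The union of a countable increasing chain of filters avoiding $p$ avoids $p$.*
3. *Under CH, a filter avoiding each of at most $\aleph_1$ nests extends to an ultrafilter in whose ultrapower all these nests are unfilled.*

*Proof.* For (1), a counterexample $(y,A')$ for the larger filter gives the counterexample $(y,A\cap A')$ for $F$.

For (2), let $(y,A)$ be a counterexample for the union. For one filter in the chain, $A\setminus E_\xi(y)$ is null for uncountably many $\xi$, and hence for all $\xi$. The set $A$ is positive for that filter, a contradiction.

For (3), enumerate in order type $\omega_1$ all subsets of $\omega$ and all pairs $(y,p)$. For a subset, add it or its complement. For a pair $(y,p)$, add the complement of some $E_\xi(y)$ that is not in the current filter. Such a $\xi$ exists by avoidance, applied with $A=\omega$. Parts (1) and (2) maintain avoidance throughout. $\bigstar$

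**Lemma 6.4.** *Let $p=(J_\xi)_{\xi<\omega_1}$ be a nest in $R(W,U)$. Let $(X_\xi)_{\xi<\omega_1}\in W$ be a decreasing sequence of nonempty internal subsets of some $[0,n)$. Suppose that*
$$\text{for every internal integer-valued }g\text{ on }[0,n)\text{ there is }\xi\text{ with }g[X_\xi]\cap J_\xi=\emptyset.\tag{4}$$
*Let $W'$ be an extension of $W$ by Cohen reals and let $x\in\omega^\omega\cap W'$. If $U$ and the sets $C_\xi=\{i:x(i)\in X_\xi(i)\}$ generate a proper filter $F$ in $W'$, then $F$ avoids $p$.*

*In particular, if $p$ is unfilled in $R(W,U)$, then the filter generated by $U$ in $W'$ avoids $p$.*

*Proof.* Choose representatives with $X_\xi(i)\subseteq[0,n(i))$. Suppose that $(y,A)$ witnesses a failure of avoidance. The reals $x,y,A$ lie in $W[G_0]$, where $G_0$ is generic for a countable poset. For each $\xi$, there are $B\in U$ and $\eta<\omega_1$ such that
$$A\cap B\cap C_\eta\subseteq E_\xi(y).\tag{5}$$
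Since the poset is countable, there is $q\in G_0$ such that, for unboundedly many $\xi$, the condition $q$ forces (5) for some particular $B$ and $\eta$.

In $W$, let $Z(i)$ be the set of $v<n(i)$ such that some extension of $q$ forces $i\in A$ and $x(i)=v$. For $v\in Z(i)$, choose $g_i(v)$ so that some extension of $q$ forces
$$i\in A,\qquad x(i)=v,\qquad y(i)=g_i(v).$$
Put $g_i(v)=0$ for the other $v<n(i)$. This defines an internal set $Z$ and an internal function $g$.

For each $\eta$, the set $A\cap C_\eta$ meets every member of $U$, because $A$ is $F$-positive. For $i\in A\cap C_\eta$, we have $x(i)\in Z(i)\cap X_\eta(i)$. Hence $Z\cap X_\eta\ne\emptyset$ in $R(W,U)$ for every $\eta$.

The conclusion of (4) persists when $\xi$ increases. So we can choose $\xi$ with $g[X_\xi]\cap J_\xi=\emptyset$ for which $q$ forces (5), say with $B$ and $\eta$. Take a point of $Z\cap X_{\max(\xi,\eta)}$. By Łoś's theorem, there are $i\in B$ and $v\in Z(i)\cap X_\eta(i)$ with $g_i(v)\notin J_\xi(i)$. Some extension of $q$ then forces $i\in A\cap B\cap C_\eta$ and $i\notin E_\xi(y)$. This contradicts (5).

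For the last assertion, take $n=1$, $X_\xi=\{0\}$ and $x=0$. Then (4) says that $p$ is unfilled. $\bigstar$

### 6.3. Construction of the ultrafilter

*Proof of Theorem 6.1.* Let $(x_\alpha)_{\alpha<\omega_2}$ be the Cohen reals, viewed as elements of $\omega^\omega$, and put $W_\alpha=L[(x_\beta)_{\beta<\alpha}]$. The model $W_\alpha$ satisfies CH for $\alpha<\omega_2$, and $\mathfrak c=\aleph_2$ in $W_{\omega_2}$. If $\alpha$ has uncountable cofinality, every real of $W_\alpha$ belongs to an earlier $W_\beta$.

Let $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. The principle $\diamondsuit(S)$ holds in $L$ by [8]. It gives a sequence of names in $L$ for triples $(n_\alpha,k_\alpha,e_\alpha)\in W_\alpha$, for $\alpha\in S$, with the following property.

> For all $n\in\omega^\omega$, $k\in\omega$ and $e:\omega^\omega\to\omega^\omega$ in $W_{\omega_2}$, there is $\alpha\in S$ with $n_\alpha=n$, $k_\alpha=k$ and $e_\alpha=e{\restriction}(\omega^\omega\cap W_\alpha)$.

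To see this, note that the nice names for reals using coordinates below $\alpha$ form an increasing chain of sets of size at most $\aleph_1$, continuous at points of $S$. A name for $e$ induces, in $L$, a map from nice names to nice names. For a club of $\alpha$, the $\alpha$-th set in the chain is closed under this map. The diamond sequence guesses the restriction of the map, together with $k$ and a name for $n$.

We construct increasing nonprincipal ultrafilters $\mathscr D_\alpha\in W_\alpha$ and increasing families $\mathscr P_\alpha\in W_\alpha$ of at most $\aleph_1$ nests. Every nest in $\mathscr P_\alpha$ will be unfilled in $R_\alpha=R(W_\alpha,\mathscr D_\alpha)$. All choices are made least in the canonical well-order of the relevant model, so the construction up to $\alpha$ belongs to $W_\alpha$. Start with any $\mathscr D_0$ and with $\mathscr P_0=\emptyset$.

*Limit stages.* Take the union of the earlier families of nests. If $\operatorname{cf}\alpha=\omega_1$, also take the union of the ultrafilters. Then $R_\alpha=\bigcup_{\beta<\alpha}R_\beta$, so the nests remain unfilled.

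If $\operatorname{cf}\alpha=\omega$, consider a nest in $\mathscr P_\alpha$. By Lemma 6.4, for all sufficiently large $\beta<\alpha$, the filter generated by $\mathscr D_\beta$ in $W_\alpha$ avoids it. By Lemma 6.3(2), the union of these filters avoids it too. Lemma 6.3(3) now gives $\mathscr D_\alpha$.

*Successor stages.* Call $\alpha$ *active* if $\alpha\in S$, $k_\alpha\ge2$, the integer $n_\alpha$ is nonstandard in $R_\alpha$, and $e_\alpha$ induces a strictly increasing self-map of $[0,n_\alpha)$ on whose range $c_{n_\alpha,k_\alpha}$ misses a color.

If $\alpha$ is not active, put $\mathscr P_{\alpha+1}=\mathscr P_\alpha$ and obtain $\mathscr D_{\alpha+1}$ from Lemmas 6.4 and 6.3(3).

Suppose that $\alpha$ is active, and work in $W_\alpha$. Given a big set $X$ and an internal integer-valued function $g$ on $[0,n_\alpha)$, we can shrink $X$ to a big set $X'$ in either of two ways.

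* By Lemma 6.2, we can arrange $g[X']\cap J(X')=\emptyset$, where $J$ is defined from $e_\alpha$.
* Given $p=(J^p_\zeta)_{\zeta<\omega_1}\in\mathscr P_\alpha$, we can arrange $g[X']\cap J^p_\zeta=\emptyset$ for some $\zeta$. Indeed, let $u$ be a median of $g$ on $X$. Since $p$ is unfilled, some $J^p_\zeta$ lies entirely above or entirely below $u$. Accordingly take $X'=\{x\in X:g(x)\le u\}$ or $X'=\{x\in X:g(x)\ge u\}$.

By CH there are only $\aleph_1$ such requirements. Taking big lower bounds at countable limit steps, we obtain a decreasing sequence $(X_\xi)_{\xi<\omega_1}$ of big sets meeting all of them. Put
$$p_\alpha=(J(X_\xi))_{\xi<\omega_1},\qquad\mathscr P_{\alpha+1}=\mathscr P_\alpha\cup\{p_\alpha\}.$$
Then (4) holds for every nest in $\mathscr P_{\alpha+1}$.

Since $x_\alpha$ is Cohen generic over $W_\alpha$, each set $\{i:x_\alpha(i)\in X_\xi(i)\}$ meets every member of $\mathscr D_\alpha$. These sets and $\mathscr D_\alpha$ therefore generate a proper filter in $W_{\alpha+1}$. By Lemma 6.4 it avoids every nest in $\mathscr P_{\alpha+1}$. Extend it to $\mathscr D_{\alpha+1}$ by Lemma 6.3(3).

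*Verification.* Let $\mathscr D=\bigcup_{\alpha<\omega_2}\mathscr D_\alpha$. Its ultrapower is $R=\bigcup_\alpha R_\alpha$, so all the chosen nests are unfilled in $R$.

Suppose that $n\in R$ is nonstandard and that $e:[0,n)\to[0,n)$ is strictly increasing, with $c_{n,k}$ missing a color on its range. Lift $e$ to a function on $\omega^\omega$, and choose $\alpha\in S$ at which $n$, $k$ and this function are guessed. Then $\alpha$ is active. In $R$, the element represented by $x_\alpha$ belongs to every set $X_\xi$ constructed at that stage. Since $e$ is increasing,
$$e(x_\alpha)\in[e(\min X_\xi),e(\max X_\xi)]=J(X_\xi)\qquad\text{for all }\xi<\omega_1.$$
Thus $e(x_\alpha)$ fills $p_\alpha$, a contradiction. So $c_{n,k}$ takes all $k$ colors on every copy of $[0,n)$. $\bigstar$

**Corollary 6.5.** *Assume that ZFC is consistent. The statement that (1) holds for all nonprincipal ultrafilters $\mathscr D$ on $\omega$ and all $\mathscr D$-trending sequences is independent of ZFC $+\ \mathfrak c=\aleph_2$. So is Theorem 4.5 of [1] with $\aleph_2$ in place of $\aleph_1$.*

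*Proof.* Both statements hold in the model of Corollary 5.4, formed over $L$ with $\lambda=\aleph_2$. In the model of Theorem 6.1, let $\mathcal M_i$ be the linear order with $i+1$ points. This sequence is $\mathscr D$-trending, and its ultraproduct has size $\aleph_2$. Pairs have small Ramsey degree $1$ but infinite internal big Ramsey degree, so both statements fail. $\bigstar$

Theorem 4.2 also holds in the model of Theorem 6.1. There, for one and the same sequence of finite linear orders, the internal big Ramsey degree of pairs is $1$ for one ultrafilter and $\infty$ for another.

## 7. Open problems and further directions

The preceding results leave open what happens under forcing axioms, and whether intermediate degrees occur.

**Question 7.1.** Does the Proper Forcing Axiom decide whether (1) holds for every nonprincipal ultrafilter on $\omega$?

**Question 7.2.** Can the internal big Ramsey degree of pairs in an infinite ultraproduct of finite linear orders be finite and greater than $1$?
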